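\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{qn}{Question}

\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sk}{\mathsf{sk}}
\newcommand{\dist}{\mathsf{dist}}

\title{Sketching Distances in Monotone Graph Classes\\ from First Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Esperet, Harms, and Kupavskii proved that a monotone class of graphs has constant-size adjacency
sketches exactly when its arboricity is bounded; that it has constant-size sketches for each exact
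distance threshold, or for each first-order formula, exactly when its expansion is bounded; and that
constant-size approximate distance threshold (ADT) sketches force bounded expansion. Their proofs
use several characterizations of bounded expansion, a structure theorem for first-order
transductions, and the Liu--Montgomery theorem on balanced clique subdivisions.

We give short proofs of all these statements that start from the definitions and use no outside
theorem. In particular, we answer their question of whether the ADT theorem has a direct proof. Our
arguments also give better bounds on the expansion.
\end{abstract}

\section{Introduction}

Two players know a graph $G$, and each holds one of its vertices. When can they tell whether their
vertices are close, using public randomness and a number of bits of communication that does not grow
with $G$? Equivalently, when can the vertices be given constant-size random labels, called
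\emph{sketches}, from which closeness can be decided with probability $2/3$? Esperet, Harms, and
Kupavskii \cite{EHK22} considered three versions of the problem:
\begin{enumerate}
\item \emph{adjacency sketches}, which decide whether $x$ and $y$ are adjacent;
\item \emph{small-distance sketches}, which decide whether $\dist(x,y)\le r$, and whose size may
depend on $r$;
\item \emph{approximate distance threshold (ADT) sketches}, which distinguish $\dist(x,y)\le r$ from
$\dist(x,y)>\alpha r$ for a fixed $\alpha>1$, and whose size may not depend on $r$.
\end{enumerate}
For classes that are \emph{monotone}, meaning closed under subgraphs, they related each version to a
notion of sparsity. The purpose of this paper is to reprove their structure theorems by elementary
arguments. The citations below serve only as attribution: no proof depends on one.

\subsection{Motivation and Related Work}

The sketches constructed in \cite{EHK22} are simple objects, but the proofs draw on a large amount of
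theory. First-order sketches are obtained there from the low shrubdepth covers of \cite{GKN+20},
which in turn rest on low treedepth colourings and quantifier elimination. Small-distance sketches
come from Zhu's characterization of bounded expansion by weak colouring numbers \cite{Zhu09}. The
lower bounds use another characterization, by shallow topological minors (see \cite{NO12}).

The literature offers a lighter route to the first-order sketches. Pilipczuk, Siebertz, and
Toru\'nczyk \cite{PST18} showed that a formula can carry only a bounded amount of information across
a small set that meets all short paths. Dreier \cite{Dre23} combined this with weak colouring numbers
to decompose transductions of sparse classes. This is the simplest earlier approach we know, and our
upper bound follows the same plan. It still needs Zhu's theorem and a composition theorem for logical
types, so we are led to ask:

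\begin{qn}\label{q:fo}
Can first-order sketches be built directly from the definition of bounded expansion?
\end{qn}

The ADT lower bound needs the heaviest tool. Liu and Montgomery \cite{LM23} proved that large average
degree forces a subdivision of a large clique in which all paths have the same length. Their proof
and its later refinements use sublinear expanders (see \cite{Let24}), and we know of no earlier proof
of the ADT lower bound that avoids this theorem. The following is asked in \cite[Section 5.2]{EHK22}.

\begin{qn}\label{q:adt}
Does the ADT lower bound have a proof that uses neither sparsity theory nor the Liu--Montgomery
theorem?
\end{qn}

\subsection{Our Results}

We answer both questions positively. Write $\mathsf{ADJ}$, $\mathsf{SD}$, and $\mathsf{ADT}$ for the
families of monotone classes having constant-size sketches of the three kinds. We prove the three
theorems of \cite{EHK22} stated below, and the resulting hierarchy
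\[
  \mathsf{ADT}\subsetneq\mathsf{SD}\subsetneq\mathsf{ADJ}\,.
\]
Formal definitions are in Sections~\ref{sec:prelim} and~\ref{sec:be}. We write $\nabla_r(\F)$ for the
supremum of $|E(H)|/|V(H)|$ over the depth-$r$ minors $H$ of graphs in $\F$.

\subsubsection{Adjacency Sketching}

\begin{thm}[\cite{EHK22}]\label{thm:adj}
Graphs of arboricity at most $k$ have adjacency sketches of size $O(k)$, and size $\Omega(k)$ is
necessary for every monotone class with a member of arboricity $k$. Hence $\mathsf{ADJ}$ consists of
the monotone classes of bounded arboricity.
\end{thm}

The original proof is already short, and we only streamline its counting argument
(Section~\ref{sec:adj}). All of our lower bounds reduce to that argument.

\subsubsection{Small-Distance Sketching}

The central result is the following characterization.

\begin{thm}[\cite{EHK22}]\label{thm:sd}
For a monotone class, small-distance sketchability, first-order sketchability, and bounded expansion
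are equivalent.
\end{thm}

The proof is in Section~\ref{sec:sd}. For the upper bound, we give each vertex $x$ a set $W(x)$ of
bounded size so that $W(x)\cap W(y)$ meets every short path from $x$ to $y$. These sets come from
repeatedly merging clusters that touch. One induction on formulas then turns them into sketches.

For the lower bound, we work in a shallow minor and keep only the edges that attach to each branch
set at one chosen depth. This avoids topological minors and loses only a factor $O(r^3)$. As a
by-product, a monotone class with small-distance sketches of size polynomial in $r$ has polynomial
expansion.

\subsubsection{Approximate Distance Sketching}

\begin{thm}[\cite{EHK22}]\label{thm:adt}
Every class in $\mathsf{ADT}$ has bounded expansion.
\end{thm}

The proof is in Section~\ref{sec:adt}. The point is that a subdivided clique is more than is needed:
a subdivided dense graph of large girth suffices, and two greedy procedures find one. For sketches of
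size $s$ we obtain $\nabla_r(\F)\le(130s)^{O(\alpha r)}$. The bound noted in \cite{EHK22} is
$O((4rs^{2\alpha})^{(r+1)^2})$.

\subsection{Discussion and Open Problems}

We do not revisit the further results of \cite{EHK22}, such as the bounds for particular classes and
the version of the small-distance lower bound for thresholds $r$ and $5r-1$.

Our proof of Theorem~\ref{thm:adt} uses arbitrarily large thresholds. It therefore leaves open
whether, for every fixed $\alpha$, sketches for thresholds $r$ and $\alpha r$ with size depending on
$r$ force bounded expansion. As observed in \cite{EHK22}, this would follow from Thomassen's girth
conjecture \cite{Tho83}. We also do not know whether polynomial expansion implies small-distance
sketches of polynomial size.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Graphs are finite and simple, and logarithms are in base 2. The \emph{density} of a nonempty graph
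$G$ is $|E(G)|/|V(G)|$. A \emph{uniform subdivision} of $G$ replaces the edges by internally disjoint
paths, all of the same length $\ell\ge1$.

Suppose that every subgraph of $G$ has minimum degree at most $d$; this holds, for instance, if every
subgraph has density at most $d/2$. Repeatedly deleting a vertex of minimum degree gives an acyclic
orientation of $G$ with out-degrees at most $d$. In particular, $G$ has density at most $d$ and
\emph{arboricity} at most $d$, meaning that its edges split into at most $d$ forests.

\subsection{Distance and First-Order Sketching}

Suppose each graph $G$ in a class $\F$ comes with a partial Boolean function $f_G$ on pairs of
vertices. A \emph{sketch of size $s$} for these functions consists of one decoder
$D:\zo^s\times\zo^s\to\zo$ and, for each $G\in\F$, a random map $\sk:V(G)\to\zo^s$, such that
\[
  \Pr[D(\sk(x),\sk(y))=f_G(x,y)]\ge 2/3 \quad\text{whenever $f_G(x,y)$ is defined.}
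\]
For an \emph{adjacency sketch}, $f_G$ is the adjacency relation. For a \emph{distance-$(r_1,r_2)$
sketch}, $f_G(x,y)$ is $1$ if $\dist_G(x,y)\le r_1$ and $0$ if $\dist_G(x,y)>r_2$.

The class $\F$ is \emph{small-distance sketchable} if it has a distance-$(r,r)$ sketch for every $r$.
It has an \emph{$\alpha$-ADT sketch of size $s$} if it has a distance-$(r,\alpha r)$ sketch of this
same size for every $r$; the decoder may depend on $r$. It is \emph{ADT sketchable} if this holds for
some $\alpha>1$ and some $s$.

First-order (FO) formulas may use equality, adjacency, and unary predicates. The class $\F$ is
\emph{first-order sketchable} if, for every formula $\phi(x,y)$ and every interpretation of the
predicates on the graphs of $\F$, the relation defined by $\phi$ has a sketch.

\subsection{Equality-Based Labelling Schemes and Sketches}

In an \emph{equality-based labelling scheme} \cite{HWZ22}, each vertex deterministically receives a
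\emph{prefix} of at most $s$ bits and a list of at most $k$ integers, its \emph{codes}. The decoder
sees the two prefixes and learns which codes of $x$ equal which codes of $y$. The scheme is
\emph{disjunctive} if, once the prefixes are fixed, the output is a disjunction of some of these
equalities.

Such a scheme gives a sketch of size $O(s+k\log(2k))$. Indeed, apply one uniformly random function
with range $[3k^2]$ to all codes. With probability at least $2/3$, none of the at most $k^2$
comparisons changes its outcome.

\section{Adjacency Sketching}\label{sec:adj}

The next lemma is the counting argument of \cite{EHK22}, which was inspired by \cite{HHH22}. A
weighted count removes the need to amplify the success probability.

\begin{lemma}\label{lem:count}
Let $\F$ have a distance-$(r_1,r_2)$ sketch of size $s$, and let $J$ be a graph. Suppose that for
every spanning subgraph $J'$ of $J$ there is a graph in $\F$, containing the vertices of $J$, in which
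\[
  \dist(u,v)\le r_1 \ \text{ for } uv\in E(J'),\qquad
  \dist(u,v)> r_2 \ \text{ for } uv\in E(J)\setminus E(J').
\]
Then $J$ has density at most $13s$.
\end{lemma}

\begin{proof}
Let $J$ have $n$ vertices and $m$ edges, and order the two ends of each edge. For
$L:V(J)\to\zo^s$, let $a(L,J')$ count the edges $uv$ of $J$ for which $D(L(u),L(v))$ correctly reports
whether $uv\in E(J')$. By averaging over the sketch, each $J'$ has some $L$ with $a(L,J')\ge 2m/3$.
For fixed $L$, the sum of $2^{a(L,J')}$ over all $J'$ is $(2+1)^m$. Hence
\[
  2^m\cdot 2^{2m/3}\le\sum_{L,J'}2^{a(L,J')}=2^{sn}\,3^m,
\]
and so $sn\ge(5/3-\log3)\,m\ge m/13$.
\end{proof}

Only pairs of distinct vertices were queried, so the lemma also applies to adjacency sketches, with
$r_1=r_2=1$.

\begin{proof}[Proof of Theorem~\ref{thm:adj}]
The upper bound is from \cite{HWZ22}. Root the $k$ forests to orient the graph with out-degrees at
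most $k$, and take a uniformly random map $h:V(G)\to[6k]$. The sketch of $x$ holds $h(x)$ and the
$6k$-bit indicator vector of $h(N^+(x))$, where $N^+(x)$ is the set of out-neighbours. Accept if
$h(x)\in h(N^+(y))$ or $h(y)\in h(N^+(x))$. Edges are always accepted, and other pairs are accepted
with probability at most $2k/6k$.

Conversely, a graph of arboricity $k$ has a subgraph $J$ of minimum degree at least $k$. A monotone
class containing $J$ contains each $J'$, so Lemma~\ref{lem:count} gives $s\ge k/26$.
\end{proof}

\section{Small-Distance Sketching}\label{sec:sd}

\subsection{Bounded Expansion}\label{sec:be}

\begin{definition}[Bounded Expansion]
A graph $H$ is a \emph{depth-$r$ minor} of $G$ if $G$ contains disjoint rooted trees $T_v$ of depth
at most $r$, one for each $v\in V(H)$, and for each $uv\in E(H)$ an edge between $T_u$ and $T_v$,
called the \emph{link} of $uv$. A class $\F$ has \emph{bounded expansion} if $\nabla_r(\F)$, the
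supremum of the densities of the depth-$r$ minors of its graphs, is finite for every $r$.
\end{definition}

Connected sets of radius at most $r$ may be used in place of trees, by passing to breadth-first
search trees. Given the trees and links, we identify $v$ with the root of $T_v$. For a subgraph $H'$
of $H$, let $G_{H'}$ be the subgraph of $G$ formed by all the trees and the links of the edges of
$H'$. Then
\begin{equation}\label{eq:model}
  \dist_{H'}(u,v)\le\dist_{G_{H'}}(u,v)\le(2r+1)\,\dist_{H'}(u,v)\qquad\text{for }u,v\in V(H').
\end{equation}

\subsection{Statement of Theorem~\ref{thm:sd}}

We prove the theorem in the refined form given in \cite{EHK22}.

\begin{thm}\label{thm:sdfull}
For a monotone class $\F$, these four conditions are equivalent:
\begin{enumerate}
\item $\F$ is small-distance sketchable.
\item For each $r$, the relation $\dist(x,y)\le r$ has a constant-size disjunctive labelling scheme
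on $\F$.
\item $\F$ is first-order sketchable.
\item $\F$ has bounded expansion.
\end{enumerate}
\end{thm}

Hashing gives $(2)\Rightarrow(1)$, and $(3)\Rightarrow(1)$ holds because $\dist(x,y)\le r$ is an FO
formula. The next three subsections prove $(4)\Rightarrow(2)$, $(4)\Rightarrow(3)$, and
$(1)\Rightarrow(4)$. Only the last of these uses monotonicity.

\subsection{Bounded Expansion Implies Small-Distance Sketching}

A \emph{$(\rho,k)$-system} in $G$ is a family of vertex sets $(X_u)_{u\in V(G)}$, called
\emph{clusters}, with two properties. First, $u\in X_u$, and each vertex of $X_u$ is joined to $u$ by
a path of length at most $\rho$ inside $X_u$. Second, each vertex lies in at most $k$ clusters. Two
vertex sets \emph{touch} if they intersect or are joined by an edge. The \emph{touching graph} of the
system has vertex set $V(G)$, with distinct $u,v$ adjacent when $X_u$ and $X_v$ touch.

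Touching graphs are known to be sparse \cite{NO12,HQ17}. We use a sampling argument in the style of
Clarkson and Shor \cite{CS89}; compare \cite{HQ17}.

\begin{lemma}\label{lem:touch}
For a $(\rho,k)$-system in $G\in\F$, every subgraph $\Gamma$ of the touching graph has density at
most $8(\rho+1)k\,\nabla_\rho(\F)$.
\end{lemma}

\begin{proof}
For each edge $uv$ of $\Gamma$, choose a path $P_{uv}$ in $X_u$ starting at $u$ and a path $P_{vu}$
in $X_v$ starting at $v$, each of length at most $\rho$, that touch and have minimum total length.
They are disjoint. Indeed, a common vertex would not be the start of both, and one path could be cut
just before it. Together the two paths meet at most $K=(2\rho+2)k$ clusters.

Select each vertex of $\Gamma$ independently with probability $p=1/(2K)$. An edge $uv$
\emph{survives} if $u$ and $v$ are selected and no other selected vertex has a cluster meeting
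$P_{uv}\cup P_{vu}$. This has probability at least $p^2(1-Kp)=p^2/2$.

For each end $u$ of a surviving edge, let $B_u$ be the union of the paths $P_{uv}$ over the surviving
edges $uv$. It has radius at most $\rho$. These sets are disjoint: if $uv$ and $wz$ survive,
$u\ne w$, and $P_{uv}$ meets $P_{wz}$, then survival forces $w=v$ and $z=u$, whereas $P_{uv}$ and
$P_{vu}$ are disjoint. So the surviving edges form a depth-$\rho$ minor of $G$ whose vertices are all
selected. Taking expectations gives $p^2|E(\Gamma)|/2\le\nabla_\rho(\F)\,p\,|V(\Gamma)|$, as required.
\end{proof}

The sets in the next lemma are usually obtained from weak colouring numbers \cite{Zhu09}. Our merging
step is a variant of the fraternal augmentations of \cite{NO08}.

\begin{lemma}\label{lem:hubs}
Let $\F$ have bounded expansion. For every $r$ there is $k$ such that, in every $G\in\F$, the
vertices $x$ can be given sets $W(x)\subseteq V(G)$ of size at most $k$ so that every $x$--$y$ path
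of length at most $r$ meets $W(x)\cap W(y)$.
\end{lemma}

\begin{proof}
We show by induction on $i$ that, for some $\rho$ and $k$ depending only on $i$ and $\F$, there is a
$(\rho,k)$-system in which every path with at most $2^i$ vertices lies in the cluster of one of its
own vertices. The lemma follows by taking $2^i>r$ and $W(x)=\{u: x\in X_u\}$.

For $i=0$ take $X_u=\{u\}$. Given a system for $i$, use Lemma~\ref{lem:touch} to orient its touching
graph with out-degrees at most $d=16(\rho+1)k\,\nabla_\rho(\F)$, and put
\[
  X'_u=X_u\cup\bigcup_{v\to u}X_v\,.
\]
Each old cluster is merged into at most $d$ others, so this is a $(3\rho+1,\,k(d+1))$-system. A path
with between $2$ and $2^{i+1}$ vertices splits into two disjoint subpaths with at most $2^i$ vertices
each. They lie in clusters $X_u$ and $X_v$, with $u$ on the first subpath and $v$ on the second.
These clusters touch, so the whole path lies in $X'_u$ or in $X'_v$.
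\end{proof}

\begin{proof}[Proof of $(4)\Rightarrow(2)$]
We use the labels of \cite{EHK22}. The codes of $x$ are the vertices $u\in W(x)$, and the prefix
records $\min\{\dist(x,u),r+1\}$ for each of them. By Lemma~\ref{lem:hubs} and the triangle
inequality, $\dist(x,y)\le r$ if and only if some $u\in W(x)\cap W(y)$ has
$\dist(x,u)+\dist(y,u)\le r$. Given the prefixes, this is a disjunction of equalities.
\end{proof}

\subsection{Bounded Expansion Implies FO Labelling Schemes}

For $S\subseteq V(G)$, let $d_S(a,b)$ be the length of a shortest $a$--$b$ path containing no vertex
of $S$, or $\infty$ if there is none. In particular, $d_S(a,b)=\infty$ when $a\in S$, even if $a=b$.
This function satisfies the triangle inequality. For tuples, $d_S$ denotes the minimum over their
entries.

The next lemma is a one-sided form of the locality results in \cite{PST18,Dre23}, phrased with
colourings as in \cite{BDG+22}. The scattered sets in its proof go back to Gaifman \cite{Gai82}.

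\begin{lemma}\label{lem:local}
Let $\phi(\bar x,\bar y)$ be a formula of quantifier rank at most $q$, with its variables split into
two tuples, and let $k\ge0$. There is $t$ with the following property. For every graph $G$ with unary
predicates and every set $S$ of at most $k$ vertices, there is a colouring $\chi$ of
$V(G)^{|\bar x|}$ with at most $t$ colours such that
\[
  \chi(\bar a)=\chi(\bar a')\ \text{ and }\ d_S(\bar a,\bar b),\,d_S(\bar a',\bar b)>4^q
  \quad\Longrightarrow\quad
  \bigl(\phi(\bar a,\bar b)\Leftrightarrow\phi(\bar a',\bar b)\bigr).
\]
\end{lemma}

\begin{proof}
We use induction on $\phi$, for all splits of the variables at once. By symmetry, it suffices to
deduce $\phi(\bar a',\bar b)$ from $\phi(\bar a,\bar b)$.

If $\phi$ is atomic and involves only $\bar x$, colour by its truth value. If it involves only
$\bar y$, one colour suffices. If it states that $x_i$ and $y_j$ are equal, or that they are
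adjacent, let $\chi(\bar a)$ record which vertices of $S$ are equal to $a_i$ and which are adjacent
to it. When $\phi(\bar a,\bar b)$ holds and $d_S(\bar a,\bar b)>1$, either $a_i$ or $b_j$ is in $S$,
and in both cases $\phi(\bar a',\bar b)$ follows. For a negation keep the colouring, and for a
conjunction take the product of the two colourings.

Now let $\phi=\exists z\,\psi(\bar x,\bar y,z)$. Put $r=4^{q-1}$ and $n=|\bar x|+|\bar y|$. Induction
gives colourings $\chi_1,\chi_2,\chi_3$ for $\psi$ under the respective splits
\[
  (\bar x\mid\bar yz),\qquad(\bar xz\mid\bar y),\qquad(z\mid\bar x\bar y).
\]
In each colour class of $\chi_3$, greedily pick vertices at pairwise $d_S$-distance greater than
$2r$, stopping when $n+1$ have been picked or no more can be. Let $P$ be the set of all picked
vertices. Its size is bounded, so
\[
  \chi(\bar a)=\Bigl(\chi_1(\bar a),\ \ \{\chi_2(\bar a,c): d_S(\bar a,c)\le3r\},\ \
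  \{p\in P: d_S(\bar a,p)\le r\}\Bigr)
\]
takes a bounded number of values. Let $\bar a,\bar a',\bar b$ satisfy the hypothesis of the lemma,
and suppose that $\psi(\bar a,\bar b,c)$ holds. We consider three cases.

\emph{Case 1: $d_S(\bar a,c)\le3r$.} There is $c'$ with $d_S(\bar a',c')\le3r$ and
$\chi_2(\bar a',c')=\chi_2(\bar a,c)$. Both $\bar ac$ and $\bar a'c'$ are farther than $r$ from
$\bar b$, so $\chi_2$ gives $\psi(\bar a',\bar b,c')$.

\emph{Case 2: $d_S(\bar b,c)\le3r$.} Both $\bar a$ and $\bar a'$ are farther than $r$ from $\bar bc$,
so $\chi_1$ gives $\psi(\bar a',\bar b,c)$.

\emph{Case 3: $d_S(\bar a\bar b,c)>3r$.} Some $p\in P$ with $\chi_3(p)=\chi_3(c)$ is farther than $r$
from $\bar a\bar b$. Otherwise, the picked vertices of this colour would lie within distance $r$ of
distinct entries of $\bar a\bar b$. There would then be at most $n$ of them, all farther than $2r$
from $c$, and $c$ could have been picked as well. Now $\chi_3$ gives $\psi(\bar a,\bar b,p)$. The
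last coordinate of $\chi$ shows that $p$ is also farther than $r$ from $\bar a'$, so $\chi_1$ gives
$\psi(\bar a',\bar b,p)$.
\end{proof}

\begin{proof}[Proof of $(4)\Rightarrow(3)$]
Let $\phi(x,y)$ have quantifier rank $q$, and take $k$ and the sets $W(x)$ from
Lemma~\ref{lem:hubs} with $r=4^q$. For every set $S$ of at most $k$ vertices, fix a colouring
$\chi_S:V(G)\to[t]$ from Lemma~\ref{lem:local}, and define
\[
  A_S(y)=\{\chi_S(x'): d_S(x',y)>r\text{ and }\phi(x',y)\}\subseteq[t].
\]
Whenever $d_S(x,y)>r$, that lemma shows that $\phi(x,y)$ holds if and only if $\chi_S(x)\in A_S(y)$.

The codes of $x$ are the vertices of $W(x)$, listed in any order. The prefix stores the pair
$(\chi_S(x),A_S(x))$ for each $S\subseteq W(x)$, indexed by the positions of $S$ in the list. This
takes $O(2^kt)$ bits. By comparing codes, the decoder finds the positions of $S=W(x)\cap W(y)$ in
both lists. For this set, $d_S(x,y)>r$, so the decoder only has to test whether
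$\chi_S(x)\in A_S(y)$. Hashing the codes gives a constant-size sketch.
\end{proof}

\subsection{Small-Distance Sketching Implies Bounded Expansion}

The following bound gives $(1)\Rightarrow(4)$ and completes the proof of Theorem~\ref{thm:sdfull}.
Witkowski \cite{Wit26} likewise applies a count of spanning subgraphs directly to shallow minors, in
the setting of poset dimension.

\begin{proposition}\label{prop:sdlower}
If a monotone class $\F$ has a distance-$(\ell,\ell)$ sketch of size at most $s$ for each
$1\le\ell\le2r+1$, then $\nabla_r(\F)\le13(r+1)^2(2r+1)\,s$.
\end{proposition}

\begin{proof}
Let $H$ be a depth-$r$ minor of $G\in\F$. Give each $v\in V(H)$ an independent uniform value
$h(v)\in\{0,\dots,r\}$. Keep an edge $uv$ if its link joins depth $h(u)$ of $T_u$ to depth $h(v)$ of
$T_v$. Some choice of $h$ keeps at least a $1/(r+1)^2$ fraction of the edges. At least a $1/(2r+1)$
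fraction of the kept edges have the same value $\ell=h(u)+h(v)+1$. Let $J$ be the spanning subgraph
of $H$ that they form.

Let $J'$ be a spanning subgraph of $J$, and let $uv\in E(J)$. If $uv\in E(J')$, then $u$ and $v$ are
at distance at most $\ell$ in $G_{J'}$. If not, every $u$--$v$ path in $G_{J'}$ uses at least two
links. It takes $h(u)$ steps before the first link and $h(v)$ steps after the last, so it is longer
than $\ell$. Since $G_{J'}\in\F$, Lemma~\ref{lem:count} shows that $J$ has density at most $13s$.
\end{proof}

\section{Approximate Distance Threshold Sketching}\label{sec:adt}

\subsection{Uniform Subdivisions of Large Girth}

Throughout this subsection, $k\ge1$ and $g\ge2$ are integers and $c=(10k)^g$. The following statement
takes the place of the Liu--Montgomery theorem.

\begin{proposition}\label{prop:girth}
Every graph of density at least $c^2$ contains, as a subgraph, a uniform subdivision of a graph with
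girth greater than $g$ and density greater than $k$.
\end{proposition}

If a graph has no dense subgraph of large girth, we show that many of its vertices have many
neighbours in a very small set. Using those vertices as midpoints of edges then gives a subdivision
of a denser graph, and this cannot go on forever. The alternative between nearly regular and very
unbalanced subgraphs is familiar from \cite{PRS95,KO04a}, and the use of midpoints is standard in
work on subdivisions (for example \cite{KO04b}).

\begin{lemma}\label{lem:stars}
Let $H$ be a graph in which every subgraph of girth greater than $g$ has density at most $k$. Then
every $B\subseteq V(H)$ has a subset $B'$ with $|B'|\le|B|/4$ such that at most $|B|/4$ vertices of
$H$ have $c$ or more neighbours in $B\setminus B'$. In particular, $H$ is not $K_{2c}$.
\end{lemma}

\begin{proof}
Start with the edgeless graph $F$ on $V(H)$ and add stars one at a time. Let $A$ be the set of
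centres used so far, and let $B'$ be the set of vertices that have been a leaf $5k$ times. While some
$a\notin A$ has at least $c$ neighbours in $B\setminus B'$, add a star with centre $a$ and $5k$ of
these neighbours as leaves. Choose the leaves so that all vertices of the star are at pairwise
distance at least $g$ in the current $F$.

The leaves can be chosen greedily. Indeed, $F$ has maximum degree at most $10k$, so each of the at
most $5k$ vertices already chosen, including $a$, excludes fewer than $2(10k)^{g-1}=c/(5k)$
candidates. All edges of the star are new. Any new cycle contains an old path between two vertices of
the star, so $F$ keeps girth greater than $g$.

At the end, $F$ has $5k|A|$ edges, all within $A\cup B$. Hence $5k|A|\le k(|A|+|B|)$, that is,
$|A|\le|B|/4$. Counting leaves gives $|B'|\le|A|$. Every vertex outside $A$ has fewer than $c$
neighbours in $B\setminus B'$, which proves the first claim.

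If $H=K_{2c}$ and $B=V(H)$, then every vertex has at least $3c/2-1\ge c$ neighbours in
$B\setminus B'$, contradicting the first claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:girth}]
Suppose $G$ is a counterexample, and let $\cH$ be the class of graphs that have a uniform subdivision
contained in $G$. This class is monotone and contains $G$. Lemma~\ref{lem:stars} applies to all its
members, so $K_{2c}\notin\cH$. Choose $H\in\cH$ whose minimum degree $\delta$ is largest. Then every
member of $\cH$ has density at most $\delta$, and in particular $\delta\ge c^2\ge10^4$.

Put $n=|V(H)|$ and $t=\lceil\log\delta\rceil$. Starting from $B_0=V(H)$, apply
Lemma~\ref{lem:stars} $t$ times in $H$, setting $B_{i+1}=B_i'$. Then $|B_i|\le n/4^i$, so
$|B_t|\le n/\delta^2$. At most $\sum_i|B_i|/4\le n/3$ vertices have $c$ or more neighbours in one of
the sets $B_i\setminus B_{i+1}$. Discard these vertices and those of $B_t$. There remains a set $A$
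of at least $n/3$ vertices, each of which has at least
\[
  \delta-tc\ \ge\ (\sqrt\delta-t)\,c\ \ge\ 2c
\]
neighbours in $B_t$.

Build a graph $H'$ on $B_t$, starting with no edges. For each $a\in A$ in turn, add an edge between
two neighbours of $a$ in $B_t$ that are not yet adjacent in $H'$. At every stage, $H$ contains $H'$
with each edge replaced by a path of length two, through the vertex that added it. Thus $H'\in\cH$.
The process never gets stuck, since otherwise $H'$ would contain $K_{2c}$. The final graph $H'$
therefore has density $|A|/|B_t|\ge\delta^2/3>\delta$, a contradiction.
\end{proof}

\subsection{ADT Sketching Implies Bounded Expansion}

We can now prove Theorem~\ref{thm:adt}, with an explicit bound.

\begin{thm}\label{thm:adtfull}
If a monotone class $\F$ has an $\alpha$-ADT sketch of size $s\ge1$, then for every $r\ge0$,
\[
  \nabla_r(\F)\le(130s)^{2g},\qquad\text{where } g=\lfloor\alpha(2r+1)\rfloor+1 .
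\]
\end{thm}

\begin{proof}
Suppose that a depth-$r$ minor $H$ of some $G\in\F$ has larger density. By
Proposition~\ref{prop:girth} with $k=13s$, it contains a uniform subdivision of a graph $J$ with
girth greater than $g$ and density greater than $13s$. Let $\ell$ be the length of the paths, and put
$R=(2r+1)\ell$.

For a spanning subgraph $J'$ of $J$, let $H'\subseteq H$ be the corresponding subdivision of $J'$,
and consider $G_{H'}\in\F$. If $uv\in E(J')$, then $\dist_{G_{H'}}(u,v)\le R$ by \eqref{eq:model}. If
$uv\in E(J)\setminus E(J')$, the girth gives $\dist_{J'}(u,v)\ge g$, and so
$\dist_{G_{H'}}(u,v)\ge g\ell>\alpha R$. Lemma~\ref{lem:count}, applied to the
distance-$(R,\alpha R)$ sketch, shows that $J$ has density at most $13s$, a contradiction.
\end{proof}

\subsection{Strictness of the Hierarchy}

Bounded expansion implies bounded arboricity, so the three theorems give
$\mathsf{ADT}\subseteq\mathsf{SD}\subseteq\mathsf{ADJ}$. Subdivided cliques show that both inclusions
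are strict. Write $K_t^{\ell}$ for $K_t$ with every edge replaced by a path of length $\ell$.

\begin{example}
The subgraphs of the graphs $K_t^2$ have arboricity at most $2$, but every clique is a depth-$1$
minor of one of them. This class is in $\mathsf{ADJ}\setminus\mathsf{SD}$.
\end{example}

\begin{example}
Let $\F$ consist of the subgraphs of the graphs $K_t^t$, and consider a depth-$r$ minor of $K_t^t$.
If $t\le4r+1$, its size is bounded in terms of $r$. Otherwise, no link joins two trees that both
contain vertices of $K_t$, and a tree containing no vertex of $K_t$ meets at most two links. The
minor then has density at most $2$. Hence $\F\in\mathsf{SD}$.

On the other hand, $\F$ contains a uniform subdivision of every graph. By
Proposition~\ref{prop:girth}, there are graphs $J$ whose girth and density are both arbitrarily
large. The last paragraph of the proof of Theorem~\ref{thm:adtfull}, with $r=0$, therefore shows that
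$\F\notin\mathsf{ADT}$.
\end{example}

\end{document}
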